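\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\req}[1]{\par\noindent\textup{\textbf{Requires:} #1.}\par\noindent}

\title{Expectation Propagation on log-concave models:\\ a convex program with a deterministic error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expectation Propagation (EP) is a standard Gaussian approximation for generalized linear models and Gaussian process classification. It has long been conjectured to behave well when the likelihoods are log-concave. I prove that, for a Gaussian prior and arbitrary log-concave likelihoods of linear predictors, the EP free energy is convex in the mean and the log-variances, and that EP has exactly one fixed point. The undamped iteration can nevertheless oscillate forever, so Csat\'o's convergence conjecture is false as stated.

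I then bound the error of the fixed point. For likelihoods with bounded log-curvature, the errors on the log-evidence and on the posterior mean are controlled by a quantity that depends only on the design. For a Gaussian design with $n=O(p)$ observations and $p$ parameters, with high probability and for all responses at once,
\[
|\log Z-\log Z_{EP}|+\|\E\theta-\mu_{EP}\|^2\le C\,(n/p)^{3/2}.
\]
EP thus finds the evidence within a constant factor when $n$ is proportional to $p$. The method resembles Dehaene's analysis of the Laplace approximation.
\end{abstract}

\section*{Introduction}

EP \cite{Minka,OW01} replaces each likelihood factor by a Gaussian one and tunes these replacements by matching moments. In numerical comparisons it is often much more accurate than the Laplace and variational approximations \cite{KR,NR}. Its theory lags far behind theirs, on two basic questions.

The first is whether EP is well posed on log-concave models. The Laplace and Gaussian variational approximations then solve convex problems \cite{CB}, whereas EP is defined by nonlinear equations. Csat\'o conjectured that the EP iteration always converges in this case \cite[Section 3.6]{RW}. To my knowledge, even uniqueness of the fixed point has remained open. The second question is whether the fixed point is accurate when the dimension is comparable to the sample size, so that the posterior is far from Gaussian.

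This article addresses both with a strategy resembling the one that Dehaene \cite{Deh} introduced for the Laplace approximation. Each strategy has two parts. One isolates one-dimensional laws that are strongly log-concave and applies the Bakry--\'Emery theory to them. The other finds variables in which the log-ratio of target to approximation is bounded. The unknown normalizing constant then reduces to the mean of this log-ratio and half its variance, the ``KL variance''. In \cite{Deh}, the two parts are the radius and the direction of polar coordinates. Here they are the tilted laws of EP and the path of a diffusion driven by EP.

Section \ref{s:not} sets notation and reviews earlier work. Section \ref{s:pre} gives three preliminary propositions, including the counterexample to convergence. Section \ref{s:main} states the main results, Theorems \ref{t:convex} and \ref{t:error}, and applies them to random designs. Section \ref{s:comp} gives a computable correction to EP, and Section \ref{s:disc} discusses the scope of the results. The main text outlines the arguments and the appendix contains the complete proofs.

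\section{Notations and background}\label{s:not}

\subsection{Notations}

Let $X$ be an $n\times p$ matrix with nonzero rows $x_i^T$, let $h\in\R^p$, and let $\Lambda\succ0$. The target is the density
\[
f(\theta)=\frac1Z\exp\Big(h^T\theta-\frac12\theta^T\Lambda\theta\Big)\prod_{i=1}^n l_i(x_i^T\theta),\qquad\theta\in\R^p .
\]
The \emph{sites} $l_i:\R\to[0,\infty)$ are log-concave, and I assume $Z>0$. They may be non-smooth or vanish outside an interval. I write $I_i$ for the interior of the support of $l_i$.

EP replaces $l_i$ by $\tilde l_i(z)=\exp(\nu_iz-\tau_iz^2/2)$. This gives a Gaussian $g=\mathcal N(\mu,\Sigma)$, with normalizing constant $Z_g$, where
\[
\Sigma^{-1}=\Lambda+X^T\diag(\tau)X,\qquad \Sigma^{-1}\mu=h+X^T\nu .
\]
Let $g_i=\mathcal N(m_i,v_i)$ be the law of $x_i^T\theta$ under $g$. The \emph{cavity} $c_i$ and the \emph{tilted law} $f_i$ are
\[
c_i(z)=e^{\gamma_iz-\rho_iz^2/2},\quad \gamma_i=\frac{m_i}{v_i}-\nu_i,\quad \rho_i=\frac1{v_i}-\tau_i,\qquad f_i\propto c_i\,l_i .
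\]
Updating site $i$ means changing $\tilde l_i$, with $c_i$ held fixed, so that $g_i$ takes the mean and variance of $f_i$. The algorithm starts from $\tilde l_i=1$ and updates the sites sequentially or in parallel. Damping by $\alpha\in(0,1]$ moves $(\nu,\tau)$ by only a fraction $\alpha$ of the proposed change.

A \emph{fixed point} is a pair $(\nu,\tau)$ such that $g$ and all $f_i$ are probability densities and each $f_i$ has mean $m_i$ and variance $v_i$. The EP evidence is
\begin{equation}\label{e:ZEP}
Z_{EP}=Z_g\prod_i\frac{\int c_il_i}{\int c_i\tilde l_i},\qquad\text{so that}\qquad \frac Z{Z_{EP}}=\E_g\prod_i\frac{f_i}{g_i}(x_i^T\theta).
\end{equation}

Matrix norms are operator norms unless marked $HS$, and $\circ$ is the entrywise product. A density $e^{-W}$ is $\rho$-strongly log-concave if $W(z)-\rho z^2/2$ is convex.

\subsection{What is known about EP}

Fixed points are stationary points of a free energy, and double-loop algorithms can find them \cite{Minka,HZ,OW05}. Log-concavity keeps the $\tau_i$ nonnegative \cite{Seeger}. Dehaene and Barthelm\'e bounded the error of EP in the large-data limit \cite{DB15,DB18}. They also related parallel EP to Newton's method and showed that it can be unstable. Opper, Paquet and Winther \cite{OPW} expanded \eqref{e:ZEP} formally in cumulants, without bounding the remainder.

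For $n$ proportional to $p$, EP coincides with the adaptive TAP approximation \cite{OW01}, which is predicted to be exact to leading order for rotationally invariant designs \cite{Kab}. The rigorous results that I know concern particular random ensembles. They include log-concave models with independent Gaussian entries \cite{ST,BCPS}, finite-dimensional posterior marginals \cite{SS}, convex point estimators \cite{GAK}, and rotationally invariant linear models at high temperature \cite{LFSW}. Those that identify $\log Z$ do so up to an error $o(n)$. Theorem \ref{t:error} applies to a fixed design, and Corollary \ref{c:random} gives an error $O(1)$ with no high-temperature condition.

\section{Three preliminary propositions}\label{s:pre}

\subsection{The KL variance}

The following is Proposition 1 of \cite{Deh}, written in terms of the log-ratio $S$.

\begin{prop}[Dehaene]\label{p:klvar}
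If $|S|\le B$ almost surely, then
\[
\Big|\log\E e^S-\E S-\tfrac12\Var S\Big|\le B^3/6 .
\]
\end{prop}

The quantity $\log\E e^S-\E S$ is the KL divergence from the underlying law to its tilt by $e^S$. Applying the proposition directly to \eqref{e:ZEP} is useless. When $X=\Lambda=I$ and the sites are identical and non-Gaussian, the log-ratio has variance of order $n$, although $Z_{EP}=Z$. A different representation of $Z/Z_{EP}$ is needed.

\subsection{A variance inequality in one dimension}

Each tilted law is $\rho_i$-strongly log-concave. Bakry--\'Emery theory therefore bounds the variance of its quadratic perturbations.

\begin{prop}\label{p:var}
Let $z$ have a $\rho$-strongly log-concave density, with $\rho>0$, mean $m$ and variance $V$. For $y=z-m$ and all real $\eta,\zeta$,
\[
\Var\Big(\eta y+\frac\zeta2y^2\Big)\le\frac{\eta^2}\rho+\frac{\zeta^2V}{2\rho}.
\]
In particular, $V\le1/\rho$.
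\end{prop}

The Poincar\'e inequality alone would give twice the last term, which is not enough below. The gain of a factor $2$ is the mechanism behind the (B)-inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}; see also Harg\'e \cite{Harge}.

\subsection{The undamped iteration can fail}

\begin{prop}\label{p:cycle}
Take $p=1$, $x_1=x_2=1$, $\Lambda=1$, $h=a/2$, $l_1=\mathbf 1_{[-1,1]}$ and $l_2(z)=e^{-a|z|}$. If $a$ is large enough, sequential EP does not converge from its standard initialization. After the $k$-th sweep, $\mu=(-1)^{k-1}+O(1/a)$, uniformly in $k$.
\end{prop}

The example persists when $x_1$ and $x_2$ are linearly independent vectors of $\R^2$. It therefore also covers Gaussian process models with a nonsingular kernel matrix, which is the setting of Csat\'o's conjecture.

\section{The fixed point and its error}\label{s:main}

\subsection{A convex program}

Define
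\begin{align}
B_i(m,\rho)&=\sup_{\gamma\in\R}\Big\{\gamma m-\frac{\rho m^2}2-\log\int e^{\gamma z-\rho z^2/2}l_i(z)\,dz\Big\},\label{e:B}\\
\Psi_i(m,s)&=\sup_{\rho>0}\Big\{B_i(m,\rho)-\frac{\rho e^s}2\Big\}+\frac{s+\log(2\pi e)}2,\label{e:Psi}\\
\Phi(s)&=\frac12\sup_{\tau\ge0}\Big\{\log\det\big(\Lambda+X^T\diag(\tau)X\big)-\sum_i\tau_ie^{s_i}\Big\}-\frac p2\log(2\pi).\label{e:Phi}
\end{align}
The function
\[
\cF(\mu,s)=\frac12\mu^T\Lambda\mu-h^T\mu+\Phi(s)+\sum_i\Psi_i(x_i^T\mu,s_i)
\]
is the free energy of \cite{HZ,OW05}, with precisions restricted in sign and variances written as $v_i=e^{s_i}$.

\begin{thm}[EP is a convex program]\label{t:convex}
For any log-concave sites with $Z>0$:
\begin{enumerate}
\item $\cF$ is convex on $\R^p\times\R^n$.
\item EP has exactly one fixed point, and it depends smoothly on $(h,\Lambda)$.
\item At this fixed point, $(\mu,\log v)$ minimizes $\cF$, and $\min\cF=-\log Z_{EP}$. Every minimizer has the same $\mu$, and has $s_i=\log v_i$ whenever $\tau_i>0$.
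\item For small enough damping factor $\alpha$, parallel EP converges to the fixed point from every sufficiently close starting point.
\end{enumerate}
\end{thm}

The decisive step is that $B_i$ is jointly convex in $(m,\log\rho)$. After two differentiations, this is exactly Proposition \ref{p:var}.

\subsection{A general deterministic bound}

\subsubsection{Assumptions}

A linear change of variable reduces the problem to $\Lambda=I$. I assume that $\phi_i=-\log l_i$ is twice continuously differentiable on $\R$ and that
\begin{equation}\label{e:ass}
0\le\phi_i''\le M,\qquad \|x_i\|\ge1,\qquad\|X\|^2\le L .
\end{equation}
Logistic and probit likelihoods satisfy the first condition. The second is a normalization, since $x_i$ and $l_i$ can be rescaled together. Neither $M$ nor $L$ needs to be small.

The error depends on the correlations between distinct predictors. For $\tau\in[0,M]^n$, let $K(\tau)=X(I+X^T\diag(\tau)X)^{-1}X^T$, and set
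\begin{equation}\label{e:Delta}
\Delta=\max_{\tau,\ a\in[-1,1]^n}\Big|\sum_{i\ne j}a_ia_jK_{ij}(\tau)^3\Big|+\max_\tau\sum_{i\ne j}K_{ij}(\tau)^4 .
\end{equation}
This quantity depends only on $X$ and $M$.

\subsubsection{Structure of the proof}

By Theorem \ref{t:convex}, the EP moments $\mu$ and $\Sigma$ are smooth functions of $(h,\Lambda)$. I use them to drive a diffusion, with $\beta_t$ a standard Brownian motion in $\R^p$:
\begin{equation}\label{e:sde}
dh_t=\Sigma_t^{-1}\mu_t\,dt+\Sigma_t^{-1/2}d\beta_t,\qquad d\Lambda_t=\Sigma_t^{-1}dt,\qquad (h_0,\Lambda_0)=(h,I).
\end{equation}
With the exact posterior moments, this would be Eldan's stochastic localization \cite{Eldan}. Driving it with TAP means is an idea of El Alaoui, Montanari and Sellke \cite{AMS}. Reweighting the paths by a residual is the Feynman--Kac argument behind Jarzynski's identity \cite{Jar}, and it has been used with TAP for spin glasses \cite{DLSS}.

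For an exact posterior, the Jacobian $\chi=\partial\mu/\partial h$ equals the covariance. For EP it does not, and the mismatch is
\begin{equation}\label{e:S}
r_t=\frac12\tr\big(\Sigma_t^{-1}\chi_t-I\big),\qquad S=\int_0^\infty r_t\,dt .
\end{equation}
The prior precision grows exponentially along \eqref{e:sde}, so EP becomes exact in the limit. It\^o's formula then gives $Z/Z_{EP}=\E e^S$. Finally, Proposition \ref{p:var} controls the inverse of the linearized EP equations, and this shows that $S$ is bounded.

\subsubsection{Statement of the Theorem}

\begin{thm}[A deterministic error bound for EP]\label{t:error}
Under \eqref{e:ass}, there is a constant $C$ depending only on $M$ and $L$ such that, for every $h$,
\[
\frac Z{Z_{EP}}=\E e^S,\qquad |S|\le C\Delta\quad\text{almost surely}.
\]
Consequently,
\[
|\log Z-\log Z_{EP}|\le C\Delta,\qquad \|\E_f\theta-\mu\|^2\le C\Delta .
\]
\end{thm}

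The second error is summed over all $p$ coordinates.

\subsection{Random designs}

\begin{cor}\label{c:random}
Suppose that $OX$ has the law of $X$ for every orthogonal $n\times n$ matrix $O$. Suppose also that $\tr XX^T\ge2n$ and that the eigenvalues of $XX^T$ lie in a subinterval of $[0,L]$ of length $\delta$. With probability at least $1-Ce^{-cn}$, the following holds simultaneously for all $h$ and all sites with $0\le\phi_i''\le M$:
\[
|\log Z-\log Z_{EP}|+\|\E_f\theta-\mu\|^2\le C\delta^3\le CL^3 .
\]
Here $c,C>0$ depend only on $M$ and $L$.

If $X$ has independent $\mathcal N(0,1/p)$ entries and $n\le\alpha_0p$, the same statement holds with the bound $C(n/p)^{3/2}$, and with constants depending on $M$ and $\alpha_0$.
\end{cor}

The sites may be chosen after $X$. In a regression model, the responses can therefore be misspecified or adversarial.

\section{A computable approximation of $\log Z$}\label{s:comp}

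On path space the log-ratio is bounded, so Proposition \ref{p:klvar} applies. Combining it with Theorem \ref{t:error} and Jensen's inequality gives the following.

\begin{cor}
Under \eqref{e:ass}, $\log Z\ge\log Z_{EP}+\E S$, and
\[
\Big|\log Z-\log Z_{EP}-\E S-\frac12\Var S\Big|\le C\Delta^3 .
\]
\end{cor}

These moments involve neither $Z$ nor samples from $f$. Evaluating $r_t$ requires one EP fixed point and the inverse of one matrix of size $2n$; see Lemma \ref{l:resp}. The leading term of $r_t$ has the form of the third-cumulant correction in \cite{OPW}.

\section{Discussion}\label{s:disc}

\subsection{Scaling with dimensionality}

The constant in Theorem \ref{t:error} does not depend on $n$ or $p$, and the bound on the evidence has the right order in $\Delta$. To see this, let each coordinate of $\theta$ carry two copies of one non-Gaussian site, and take $h=0$. Then $L=2$ and $\Delta$ is of order $p$. By uniqueness, the fixed point factorizes and all tilted laws are equal. Equation \eqref{e:ZEP} gives $\log(Z/Z_{EP})=p\log\E_{g_1}(f_1/g_1)^2$, a positive multiple of $p$.

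\subsection{Limits}

Each site must depend on a single linear predictor, since Proposition \ref{p:var} is used in dimension one. Convergence of damped EP is proved only locally, so a global guarantee requires minimizing $\cF$ instead. Theorem \ref{t:error} needs bounded curvature, and its constant deteriorates as $M$ and $L$ grow. I do not know how to evaluate the maximum in \eqref{e:Delta} efficiently for a given design. I have not analyzed time discretizations of \eqref{e:sde} or run numerical experiments.

\section{Conclusion}

Log-concavity does not make the plain EP iteration converge. It does make the EP approximation unique and characterizes it by a convex program. When the predictors are weakly correlated and the sites have bounded curvature, this approximation stays accurate in dimensions proportional to the sample size.

\appendix
\part*{Appendix}

Section \ref{a:pre} proves Propositions \ref{p:var} and \ref{p:cycle}. Sections \ref{a:convex}, \ref{a:error} and \ref{a:random} prove Theorem \ref{t:convex}, Theorem \ref{t:error} and Corollary \ref{c:random}. I use two standard facts.
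\begin{itemize}
\item A $\rho$-strongly log-concave law satisfies $\rho\Var\psi\le\E\psi'^2$ \cite{BE}.
\item A log-concave density on $\R$ with mean $0$ and variance $1$ has universally bounded moments of each order. It is also at least $c$ on $[-c,c]$, for a universal $c>0$ \cite[Section 5]{LV}.
\end{itemize}

\section{The preliminary propositions}\label{a:pre}

\begin{proof}[Proof of Proposition \ref{p:var}]
Convolution with $\mathcal N(0,\epsilon)$ replaces $\rho$ by $\rho/(1+\epsilon\rho)$, and all moments converge as $\epsilon\to0$. We may thus assume that the density is $e^{-W}$, with $W$ smooth and $W''$ bounded.

Let $u$ be $\eta y+\zeta y^2/2$ minus its mean, and put
\[
\psi(z)=e^{W(z)}\int_z^\infty ue^{-W}=-e^{W(z)}\int_{-\infty}^zue^{-W}.
\]
Then $W'\psi-\psi'=u$, and $\psi,\psi'$ grow at most polynomially. Integration by parts gives $\E u^2=\E u'\psi$, and also
\[
\E u^2=\E\psi'^2+\E W''\psi^2\ge2\rho\Var\psi+\rho(\E\psi)^2 .
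\]
Since $u'=\eta+\zeta y$,
\[
\E u^2=2\E u'\psi-\E u^2\le\big[2\eta\E\psi-\rho(\E\psi)^2\big]+\big[2|\zeta|\sqrt{V\Var\psi}-2\rho\Var\psi\big].
\]
The two brackets are at most $\eta^2/\rho$ and $\zeta^2V/(2\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cycle}]
Let $(\nu,\tau)$ be the parameters of $\tilde l_2$ before a sweep, and let $\gamma=\nu+a/2$. Suppose that
\begin{equation}\label{e:inv}
0\le\tau\le1,\qquad a/3\le|\gamma|\le2a .
\end{equation}
This holds initially, with $\gamma>0$. Let $\sigma$ be the sign of $\gamma$. All estimates below are uniform over \eqref{e:inv} as $a\to\infty$.

The first tilted law is proportional to $e^{\gamma z-(1+\tau)z^2/2}$ on $[-1,1]$. Under it, $|\gamma|(1-\sigma z)$ converges to a standard exponential, with its moments. After the first update, therefore, $g=\mathcal N(m,v)$ with $m=\sigma+O(1/a)$ and $v\asymp a^{-2}$.

The second cavity is $g/\tilde l_2$. Its product with $e^{-a\sigma z}$ is a Gaussian with mean and variance
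\[
\frac{m-v(\nu+a\sigma)}{1-\tau v}=\sigma+O(1/a),\qquad\frac v{1-\tau v}\asymp a^{-2}.
\]
Replacing $e^{-a\sigma z}$ by $l_2(z)$ only lowers this function on $\{\sigma z<0\}$. The mean and variance thus change by $O(e^{-ca^2})$, and the natural parameters by $o(1)$. The new site has $\nu'=-a\sigma+o(1)$ and $\tau'=o(1)$, and $\tau'\ge0$ by Proposition \ref{p:var}.

Hence $\nu'+a/2$ equals $-a/2+o(1)$ if $\sigma=1$, and $3a/2+o(1)$ if $\sigma=-1$. Condition \eqref{e:inv} is preserved, the sign alternates, and the sweep ends with $\mu=\sigma+O(1/a)$.

For fixed large $a$, the set \eqref{e:inv} is compact and its image satisfies $\tau'<1$ and $a/3<|\nu'+a/2|<2a$. By continuity, the oscillation persists for $x_1=(1,0)$, $x_2=(1,\epsilon)$, $h=(a/2,0)$ and $\Lambda=I$, when $\epsilon$ is small.
\end{proof}

\section{The convex program}\label{a:convex}

\subsection{Proof structure}

Lemmas \ref{l:B} and \ref{l:det} prove the convexity of the two parts of $\cF$. Lemma \ref{l:exist} constructs a fixed point and Lemma \ref{l:unique} shows that it is unique. Lemmas \ref{l:lin} and \ref{l:stable} study the linearized equations.

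Every fixed point has $\tau_i\ge0$. This is immediate if $\rho_i\le0$, and it follows from $v_i\le1/\rho_i$ otherwise. Since $\Lambda\succ0$, the Sherman--Morrison formula then gives $\rho_i>0$ for all $i$. Thus
\[
w_i:=\tau_iv_i\in[0,1),\qquad\rho_iv_i=1-w_i .
\]

\subsection{Proofs: convexity, existence and uniqueness}

For $m\notin I_i$ and $\rho>0$, we have $B_i(m,\rho)=+\infty$. For $m\in I_i$, the supremum in \eqref{e:B} is attained at the unique $\gamma$ for which the law proportional to $e^{\gamma z-\rho z^2/2}l_i(z)$ has mean $m$. Let $V$ be its variance. Then $B_i$ is smooth on $I_i\times(0,\infty)$, and
\begin{equation}\label{e:dB}
\partial_mB_i=\gamma-\rho m,\qquad\partial_\rho B_i=V/2\le1/(2\rho).
\end{equation}
The expression in \eqref{e:B} is strictly concave in $(\gamma,\rho)$, so $B_i$ is strictly concave in $\rho$.

\begin{lem}[Convexity of the site terms]\label{l:B}
\req{Proposition \ref{p:var}}
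The function $(m,u)\mapsto B_i(m,e^u)$ is convex.
\end{lem}

\begin{proof}
Fix $m\in I_i$ and $\rho>0$, with maximizer $\gamma$, and fix real numbers $a,b$. Let $e(\epsilon)$ be the expression in \eqref{e:B} evaluated at
\[
m+\epsilon a,\qquad\rho e^{\epsilon b},\qquad\gamma+\epsilon\rho(a+bm).
\]
Then $e(\epsilon)\le B_i(m+\epsilon a,\rho e^{\epsilon b})$, with equality at $0$. It suffices to show that $e''(0)\ge0$. With $y=z-m$, direct differentiation gives
\[
e''(0)=\rho a^2+\frac{\rho b^2V}2-\Var\Big(\rho ay-\frac{\rho b}2y^2\Big).
\]
This is nonnegative by Proposition \ref{p:var}.
\end{proof}

\begin{lem}[Convexity of the Gaussian term]\label{l:det}
\req{nothing}
For $w\ge0$, the function $s\mapsto\log\det(\Lambda+\sum_iw_ie^{-s_i}x_ix_i^T)$ is convex. It is strictly convex in the coordinates with $w_i>0$.
\end{lem}

\begin{proof}
Put $\tau_i=w_ie^{-s_i}$, let $\Sigma$ be the inverse of the matrix, and let $\Pi_{ij}=\sqrt{\tau_i\tau_j}\,x_i^T\Sigma x_j$. The Hessian is $\diag(\Pi_{ii})-\Pi\circ\Pi$. Its quadratic form at $u$ is
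\[
\sum_i(\Pi-\Pi^2)_{ii}u_i^2+\frac12\sum_{i,j}\Pi_{ij}^2(u_i-u_j)^2 .
\]
Finally, $(\Pi-\Pi^2)_{ii}=\tau_i\,x_i^T\Sigma\Lambda\Sigma x_i$, which is positive when $w_i>0$.
\end{proof}

Substitute $\rho=w'e^{-s}$ in \eqref{e:Psi} and $\tau_i=w_ie^{-s_i}$ in \eqref{e:Phi}. By the two lemmas, $\Psi_i$ and $\Phi$ become suprema of convex functions. This proves part 1 of Theorem \ref{t:convex}.

\begin{lem}[Existence]\label{l:exist}
\req{Proposition \ref{p:var}}
Choose $\delta>0$ with $\delta X^TX\preceq\Lambda/2$. Define $\Psi_i^\delta$ as in \eqref{e:Psi}, with the supremum restricted to $\rho\ge\delta$. The function
\[
G(\mu,\Sigma)=\frac12\mu^T\Lambda\mu-h^T\mu+\frac12\tr(\Lambda\Sigma)-\frac12\log\det(2\pi e\Sigma)+\sum_i\Psi_i^\delta\big(x_i^T\mu,\log x_i^T\Sigma x_i\big)
\]
attains its minimum over $\mu\in\R^p$ and $\Sigma\succ0$. Each minimizer comes from an EP fixed point, and $\min G=-\log Z_{EP}$ for that fixed point.
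\end{lem}

\begin{proof}
The function $G$ is lower semicontinuous. By \eqref{e:dB}, it is finite on the open set where all $x_i^T\mu\in I_i$. This set is nonempty because $Z>0$.

Log-concavity gives $l_i(z)\le e^{b+b'z}$ for some $b,b'$. Taking $\gamma=\rho m-b'$ in \eqref{e:B}, and then $\rho=\delta+1/v$, yields
\[
\Psi_i^\delta(m,\log v)\ge-b-b'm-\delta v/2 .
\]
Hence, for a constant $C$ depending on the model,
\[
G\ge\frac12\mu^T\Lambda\mu-C\|\mu\|-C+\frac14\tr(\Lambda\Sigma)-\frac12\log\det\Sigma .
\]
The minimum is therefore attained.

Write $m_i=x_i^T\mu$ and $v_i=x_i^T\Sigma x_i$. The supremum defining $\Psi_i^\delta$ has a unique maximizer $\rho_i\le\max(\delta,1/v_i)$, so $G$ is differentiable on its domain. Let $\gamma_i$ be the associated maximizer in \eqref{e:B}. Put $\tau_i=1/v_i-\rho_i$ and $\nu_i=m_i/v_i-\gamma_i$. By \eqref{e:dB}, stationarity of $G$ reads
\[
\Sigma^{-1}=\Lambda+X^T\diag(\tau)X,\qquad\Sigma^{-1}\mu=h+X^T\nu .
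\]

If $\rho_i>\delta$, the tilted variance equals $v_i$, so $\tau_i\ge0$. If $\rho_i=\delta$, then $\tau_i>-\delta$. Thus $\Sigma^{-1}\succeq\Lambda/2+(\tau_i+\delta)x_ix_i^T$ for every $i$. The Sherman--Morrison formula gives $1/v_i>\tau_i+\delta$, that is, $\rho_i>\delta$. All tilted moments therefore match, and $(\nu,\tau)$ is a fixed point.

At any fixed point,
\begin{align*}
\log\int c_i\tilde l_i&=(\gamma_i+\nu_i)m_i-\tfrac12(\rho_i+\tau_i)(m_i^2+v_i)+\tfrac12\log(2\pi ev_i),\\
-\log Z_g&=\tfrac12\mu^T\Lambda\mu-h^T\mu+\sum_i\big(\tfrac12\tau_im_i^2-\nu_im_i\big)-\tfrac12\log\det(2\pi\Sigma).
\end{align*}
Substituting in \eqref{e:ZEP} gives
\begin{equation}\label{e:value}
\begin{split}
-\log Z_{EP}={}&\tfrac12\mu^T\Lambda\mu-h^T\mu-\tfrac12\log\det(2\pi\Sigma)-\tfrac12\sum_i\tau_iv_i\\
&+\sum_i\big[B_i(m_i,\rho_i)-\tfrac12\rho_iv_i+\tfrac12\log(2\pi ev_i)\big].
\end{split}
\end{equation}
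Since $\tr(\Lambda\Sigma)=p-\sum_i\tau_iv_i$, this is the value of $G$.
\end{proof}

\begin{lem}[Uniqueness]\label{l:unique}
\req{Lemmas \ref{l:B} and \ref{l:det}, and \eqref{e:value}}
Every fixed point satisfies part 3 of Theorem \ref{t:convex}, and there is at most one fixed point.
\end{lem}

\begin{proof}
Take a fixed point. At $(\mu,\log v)$, the expressions maximized in \eqref{e:Psi} and \eqref{e:Phi} are concave, and are stationary at its $\rho_i$ and $\tau$. By \eqref{e:value}, $\cF(\mu,\log v)=-\log Z_{EP}$.

Define $\cF_w\le\cF$ by inserting $(1-w_i)e^{-s_i}$ for $\rho_i$ and $w_ie^{-s_i}$ for $\tau_i$, instead of taking these suprema. The function $\cF_w$ is convex, and it equals $\cF$ at $(\mu,\log v)$. Its gradient there vanishes:
\[
\partial_{s_i}\cF_w=\tfrac12(1-\tau_iv_i-\rho_iv_i)=0,\qquad\nabla_\mu\cF_w=\Lambda\mu-h+\sum_i(\tau_im_i-\nu_i)x_i=0 .
\]
So $(\mu,\log v)$ minimizes both functions, and every minimizer of $\cF$ also minimizes $\cF_w$. Strict convexity of $\mu^T\Lambda\mu$ and Lemma \ref{l:det} now give part 3.

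Consider a second fixed point, denoted with primes. By part 3, $\mu=\mu'$, and $v_i=v_i'$ unless $\tau_i=\tau_i'=0$. Consequently
\[
\tr\big[(\Sigma^{-1}-\Sigma'^{-1})(\Sigma'-\Sigma)\big]=\sum_i(\tau_i-\tau_i')(v_i'-v_i)=0 .
\]
The left side equals $\sum_k(\omega_k+\omega_k^{-1}-2)$, where the $\omega_k>0$ are the eigenvalues of $\Sigma^{-1}\Sigma'$. Thus $\Sigma=\Sigma'$. The moments $(m_i,v_i)$ determine the natural parameters $(\gamma_i,\rho_i)$ of $f_i$, and hence $(\nu_i,\tau_i)$.
\end{proof}

\subsection{Proofs: the linearized equations}

At the fixed point, put $y_i=(z-m_i)/\sqrt{v_i}$ and $T_i=(y_i,(y_i^2-1)/\sqrt2)$. Let $U$ have rows $(\Sigma^{1/2}x_i)^T/\sqrt{v_i}$, and let $R=UU^T$ be the correlation matrix of the predictors.

Order $\R^{2n}$ with the linear statistics first. Under $g$, the $T_i$ have joint covariance $\cR=\diag(R,R\circ R)$. Under $f_i$, the covariance of $T_i$ is a $2\times2$ matrix $\cC_i$, and $\cC$ denotes their direct sum. Set
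\[
\cJ=\cR-I,\qquad N=\cC-I=\begin{pmatrix}0&A\\A&D\end{pmatrix}.
\]
Here $A$ and $D$ are diagonal, with $A_{ii}=\E_{f_i}y_i^3/\sqrt2$ and $D_{ii}=(\E_{f_i}y_i^4-3)/2$. The number $w_i$ acts on both coordinates of site $i$.

Add $\lambda_i^TT_i$ to each $\log\tilde l_i$, and add $\Sigma^{-1/2}b$ to $h$. To first order, the $g$-means of the $T_i$ change by $(Ub,0)+\cR\lambda$. The natural parameters of the $g_i$ change by the same amount, because $\Cov_{g_i}T_i=I$. The cavities therefore change by $\kappa=(Ub,0)+\cJ\lambda$, and the tilted moments by $\cC\kappa$. The updated sites change by $\cC\kappa-\kappa=N\kappa$.

The parallel EP map thus has Jacobian $N\cJ$, and the linearized fixed point equation is
\begin{equation}\label{e:lin}
(I-N\cJ)\lambda=N(Ub,0).
\end{equation}

\begin{lem}[Invertibility]\label{l:lin}
\req{Proposition \ref{p:var}}
Let $\epsilon>0$ satisfy $\Lambda\succeq\epsilon X^T\diag(1/v)X$. Then $\|R\|\le1/\epsilon$, and
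\begin{equation}\label{e:two}
\cR\succeq\cR(w+\epsilon)\cR,\qquad\cC\succeq\cC(1-w)\cC .
\end{equation}
Moreover, $\|(I-N\cJ)^{-1}\|\le C_0/\epsilon$ for a universal constant $C_0$.
\end{lem}

\begin{proof}
Let $E=\diag(w+\epsilon)^{1/2}$. The assumption gives $U^TE^2U\preceq I$, that is, $ERE\preceq I$. In particular $\|R\|\le1/\epsilon$ and $\epsilon\le1$. By the Schur product theorem,
\[
E(R\circ R)E=(ERE)\circ R\preceq I\circ R=I .
\]
These two bounds give the first inequality in \eqref{e:two}.

Under $f_i$, the variable $y_i$ is $(1-w_i)$-strongly log-concave and has variance $1$. Proposition \ref{p:var} gives $\cC_i\preceq I/(1-w_i)$, which is the second inequality. The lower bound on standardized log-concave densities also gives $\cC\succeq c_0I$, with $c_0>0$ universal.

Now suppose that $(I-N\cJ)\lambda=e$. Put $\kappa=\cJ\lambda$ and $\xi=\cR\lambda=\lambda+\kappa$. Then $\cC\kappa=\xi-e$, so $\|\kappa\|\le(\|\xi\|+\|e\|)/c_0$. By \eqref{e:two},
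\begin{align*}
\|\xi\|^2&=\langle\cR\lambda,\lambda\rangle+\langle\cC\kappa,\kappa\rangle+\langle e,\kappa\rangle\\
&\ge\langle\xi,(w+\epsilon)\xi\rangle+\langle\xi-e,(1-w)(\xi-e)\rangle-\|e\|\|\kappa\|\\
&\ge(1+\epsilon)\|\xi\|^2-2\|e\|\|\xi\|-\|e\|\|\kappa\| .
\end{align*}
Hence $\|\xi\|$, $\|\kappa\|$ and $\|\lambda\|$ are at most a universal multiple of $\|e\|/\epsilon$.
\end{proof}

Such an $\epsilon$ always exists. The implicit function theorem and uniqueness now show that the fixed point is smooth in $(h,\Lambda)$, which completes part 2. The function $G$ is affine in $(h,\Lambda)$, and $\delta$ can be kept fixed locally. Differentiating its minimum gives
\begin{equation}\label{e:env}
\nabla_h\log Z_{EP}=\mu,\qquad\nabla_\Lambda\log Z_{EP}=-\tfrac12(\mu\mu^T+\Sigma).
\end{equation}

\begin{lem}[Local stability]\label{l:stable}
\req{Lemma \ref{l:lin}}
Every eigenvalue $\zeta$ of $N\cJ$ satisfies $\operatorname{Re}\zeta<1$.
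\end{lem}

\begin{proof}
Suppose that $N\cJ\lambda=\zeta\lambda$, with $\lambda\ne0$ and $\operatorname{Re}\zeta\ge1$. Put $\kappa=\cJ\lambda$ and $c=\operatorname{Re}(1/\zeta)\in(0,1]$. Each $P_i=\langle\zeta\lambda_i,\kappa_i\rangle=\langle(\cC_i-I)\kappa_i,\kappa_i\rangle$ is real, so $\operatorname{Re}\langle\lambda_i,\kappa_i\rangle=cP_i$.

We have $\cR\lambda=\lambda+\kappa$ and $\cC\kappa=\kappa+\zeta\lambda$. Evaluating \eqref{e:two} at $\lambda$ and $\kappa$ gives
\begin{align*}
\sum_i\big[(1-w_i)\|\lambda_i\|^2-w_i\|\kappa_i\|^2+(1-2w_i)cP_i\big]&\ge\epsilon\|\lambda+\kappa\|^2,\\
\sum_i\big[w_i\|\kappa_i\|^2-(1-w_i)|\zeta|^2\|\lambda_i\|^2-(1-2w_i)P_i\big]&\ge0 .
\end{align*}
Add $c$ times the second line to the first. The $P_i$ cancel. The remaining left side is nonpositive, because $c\le1$ and $c|\zeta|^2=\operatorname{Re}\zeta\ge1$. Thus $\kappa=-\lambda$ and $\cC\kappa=(1-\zeta)\kappa$, contradicting $\cC\succ0$.
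\end{proof}

The damped map has eigenvalues $1+\alpha(\zeta-1)$, which lie in the open unit disc for small $\alpha$. This proves part 4 and completes the proof of Theorem \ref{t:convex}.

\section{The deterministic bound}\label{a:error}

\subsection{Proof structure}

Assume \eqref{e:ass}, and let $C$ denote constants depending only on $M$ and $L$. Lemma \ref{l:site} shows that narrow tilted laws are nearly Gaussian. Lemma \ref{l:resp} bounds $r_t$, and Lemma \ref{l:ito} proves the identity $Z/Z_{EP}=\E e^S$.

\subsection{Proofs}

\begin{lem}[Narrow sites]\label{l:site}
\req{Theorem \ref{t:convex}}
For every $(h,\Lambda)$, the fixed point has $0\le\tau_i\le M$. With $\eta=M\max_iv_i$, we have $\|A\|+\|D\|\le C\eta$. For fixed $n$, $Z/Z_{EP}\to1$ as $\eta\to0$, uniformly in $(h,\Lambda)$.
\end{lem}

\begin{proof}
Let $e^{-W}$ be the density of $y=y_i$ under $f_i$. Then $1-w_i\le W''\le1-w_i+Mv_i$. Integration by parts gives $1=\Cov(y,W'(y))\le\sup W''$. Hence $w_i\le Mv_i$, that is, $\tau_i\le M$.

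It follows that $q(y)=W'(y)-y$ is $\eta$-Lipschitz. It has mean zero, so $|q(y)|\le\eta(1+|y|)$. Integrating by parts again,
\[
\E y^3=-\E y^2q(y),\qquad\E y^4-3=-\E y^3q(y).
\]
Both are $O(\eta)$.

Finally, $\log(f_i/g_i)$ has derivative $-q$ in $y$, and $\E_{g_i}(f_i/g_i)=1$. For $\eta\le1/4$, this gives $|\log(f_i/g_i)|\le C\eta(1+y^2)$. By \eqref{e:ZEP}, the ratio $Z/Z_{EP}$ lies between the two values of $\E_g\exp(\pm C\eta\sum_i(1+y_i^2))$. Each $y_i$ is standard Gaussian under $g$. The inequalities of Jensen and H\"older show that both values tend to $1$ uniformly.
\end{proof}

\begin{lem}[The residual]\label{l:resp}
\req{Lemmas \ref{l:lin} and \ref{l:site}}
Let $J_2=R\circ R-I$, and let $\cK=(I-N\cJ)^{-1}N$, with $n\times n$ blocks $\cK_{ab}$. Then $r=\frac12\tr(\Sigma^{-1}\chi-I)$ satisfies
\begin{equation}\label{e:r}
2r=\sum_{i\ne j}A_{ii}A_{jj}R_{ij}^3+\tr\big(\cK_{22}J_2ARAJ_2\big).
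\end{equation}
Suppose that $t\ge0$ and $\Lambda=e^t(I+X^T\diag(u)X)$, with $0\le u_i\le M(1-e^{-t})$. Then, for every $h$,
\[
|r|\le Ce^{-2t}\Delta,\qquad\|\chi\|\le C .
\]
\end{lem}

\begin{proof}
Under the perturbation in \eqref{e:lin}, the vector $\mu$ changes by $\Sigma^{1/2}(b+U^T\lambda^{(1)})$, where $\lambda^{(1)}=\cK_{11}Ub$ is the linear block of $\lambda$. Hence
\begin{equation}\label{e:chi}
\Sigma^{-1/2}\chi\Sigma^{-1/2}=I+U^T\cK_{11}U,\qquad2r=\tr(\cK_{11}R).
\end{equation}
The identities $\cK=N+N\cJ\cK=N+\cK\cJ N$ give $\cK_{11}=AJ_2\cK_{21}$ and $\cK_{21}=A+\cK_{22}J_2A$. Substitution proves \eqref{e:r}.

For $\Lambda$ of the stated form,
\[
\Sigma^{-1}=e^t\big(I+X^T\diag(\bar\tau)X\big),\qquad\bar\tau=u+e^{-t}\tau\in[0,M]^n .
\]
Thus $R$ is the correlation matrix of $K=K(\bar\tau)$, and $e^tv_i=K_{ii}\in[(1+ML)^{-1},L]$. Lemma \ref{l:lin} applies with $\epsilon=1/(L(1+ML))$, and Lemma \ref{l:site} applies with $\eta\le MLe^{-t}$. They give
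\[
\|R\|\le C,\qquad\|\cK\|\le C,\qquad\|A\|\le Ce^{-t}.
\]

The first term in \eqref{e:r} is $\sum_{i\ne j}a_ia_jK_{ij}^3$, with $a_i=A_{ii}K_{ii}^{-3/2}=O(e^{-t})$. The second is at most
\[
\|\cK\|\|R\|\|A\|^2\|J_2\|_{HS}^2\le Ce^{-2t}\sum_{i\ne j}K_{ij}^4
\]
in absolute value. This bounds $r$, and \eqref{e:chi} bounds $\chi$.
\end{proof}

\begin{lem}[The path identity]\label{l:ito}
\req{Lemmas \ref{l:site} and \ref{l:resp}, and \eqref{e:env}}
Equation \eqref{e:sde} has a global solution, $|S|\le C\Delta$, and $Z/Z_{EP}=\E e^S$.
\end{lem}

\begin{proof}
The coefficients are smooth, so a local solution exists. Since $\dot\Lambda_t=\Lambda_t+X^T\diag(\tau_t)X$,
\[
\Lambda_t=e^t\big(I+X^T\diag(u_t)X\big),\qquad u_t=\int_0^te^{-s}\tau_s\,ds\in[0,M(1-e^{-t})]^n .
\]
Lemma \ref{l:resp} therefore applies along the path. On bounded time intervals, $\Sigma_t^{-1}$ is bounded and $\mu_t$ grows at most linearly in $h_t$. There is no explosion, and $|S|\le C\Delta$.

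Write $Z(t)$ and $Z_{EP}(t)$ for the values at $(h_t,\Lambda_t)$. By It\^o's formula and \eqref{e:env},
\[
d\log Z_{EP}(t)=\mu_t^Tdh_t-\tfrac12\mu_t^T\Sigma_t^{-1}\mu_t\,dt+r_t\,dt .
\]
Fix $\theta$, and set
\[
Y_t=h_t^T\theta-\tfrac12\theta^T\Lambda_t\theta-\log Z_{EP}(t)+\int_0^tr_s\,ds .
\]
Then
\[
dY_t=(\theta-\mu_t)^T\Sigma_t^{-1/2}d\beta_t-\tfrac12(\theta-\mu_t)^T\Sigma_t^{-1}(\theta-\mu_t)\,dt ,
\]
so $e^{Y_t-Y_0}$ is a stochastic exponential.

It is a true martingale. Indeed, stop when $\|h_t\|$ reaches $k$ and apply Girsanov's theorem. Under the new law, $h_t$ has drift $\Sigma_t^{-1}\theta$ and diffusion coefficient $\Sigma_t^{-1/2}$, both bounded on bounded time intervals. The probability of stopping before a given time thus tends to $0$ as $k\to\infty$. Hence $\E e^{Y_t}=e^{Y_0}$.

Multiply this equality by $\prod_il_i(x_i^T\theta)$ and integrate in $\theta$:
\[
\E\Big[\frac{Z(t)}{Z_{EP}(t)}\exp\int_0^tr_s\,ds\Big]=\frac Z{Z_{EP}} .
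\]
As $v_i\le Le^{-t}$, Lemma \ref{l:site} shows that $Z(t)/Z_{EP}(t)\to1$ uniformly. Bounded convergence concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:error}}

Only the bound on the mean remains. Let $H(h)=\log Z-\log Z_{EP}$, with $\Lambda=I$. Lemma \ref{l:ito} gives $|H|\le C\Delta$ on all of $\R^p$. By \eqref{e:env},
\[
\nabla H=\E_f\theta-\mu,\qquad\nabla^2H=\Cov_f\theta-\chi .
\]
Strong log-concavity of $f$ gives $\Cov_f\theta\preceq I$. With Lemma \ref{l:resp}, this yields $\|\nabla^2H\|\le C_1$ for some $C_1=C_1(M,L)$. Taylor's formula then gives
\[
\frac{\|\nabla H(h)\|^2}{2C_1}\le H\big(h+\nabla H(h)/C_1\big)-H(h)\le2C\Delta .\qquad\qed
\]

\section{Random designs}\label{a:random}

\subsection{Proof structure}

We bound $\Delta$ by expanding $K(\tau)$ into terms that are multilinear in $\tau$. Their maxima are attained on finite sets, and concentration on the orthogonal group handles each set.

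We may assume $n\ge3$. Conditionally on the spectrum, $XX^T=OD_0O^T$, with $D_0$ diagonal and $O$ uniform on $SO(n)$. For the Hilbert--Schmidt metric, this group has a log-Sobolev constant of order $1/n$ \cite{BE}. By \cite{AS}, every Lipschitz function $F$ satisfies
\begin{equation}\label{e:AS}
\|F-\E F\|_{L^r}\le C\sqrt{r/n}\,\big\|\,|\nabla F|\,\big\|_{L^r},\qquad r\ge2 .
\end{equation}
I also use the elementary bound $\|\max_{j\le m}|F_j|\|_{L^r}\le m^{1/r}\max_j\|F_j\|_{L^r}$.

\subsection{Proof of Corollary \ref{c:random}}

Let $K_*=XX^T(I+\frac M2XX^T)^{-1}$ and $q=ML/(2+ML)<1$, so that $\frac M2\|K_*\|\le q$. For $\sigma=\diag(\tau)-\frac M2I$,
\[
K(\tau)=\sum_{k\ge0}(-1)^kK_*(\sigma K_*)^k .
\]
Let $\mathcal Y_k$ be the family of the $2^{nk}$ matrices $K_*\sigma_1K_*\cdots\sigma_kK_*$, where each $\sigma_j$ is diagonal with entries $\pm M/2$. By multilinearity, $K_*(\sigma K_*)^k$ is a convex combination of members of $\mathcal Y_k$.

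The eigenvalues of $K_*$ lie in an interval of length $\delta$, so $O\mapsto K_*$ is $\delta$-Lipschitz. Each $Y\in\mathcal Y_k$ is therefore $\ell_k$-Lipschitz in Hilbert--Schmidt norm, with
\[
\ell_k=(k+1)q^k\delta .
\]
For a diagonal sign matrix $\Omega$, replacing $X$ by $\Omega X$ preserves its law and sends each $Y$ to $\Omega Y\Omega$. Thus $\E Y_{ij}=0$ and $\E Y_{ij}Y'_{ij}Y''_{ij}=0$ for $i\ne j$, for any three such matrices.

\emph{The quartic term.} Put $\|Y\|_\circ=(\sum_{i\ne j}Y_{ij}^4)^{1/4}$. By \eqref{e:AS}, $\E Y_{ij}^4\le C\ell_k^4/n^2$ for $i\ne j$, so $\E\|Y\|_\circ\le C\ell_k$. Since $\|Y\|_\circ$ is itself $\ell_k$-Lipschitz,
\begin{equation}\label{e:Y}
\big\|\,\|Y\|_\circ\big\|_{L^r}\le C\ell_k\sqrt{r/n},\qquad r\ge n .
\end{equation}
Take $r=4n(k+1)$, maximize over $\mathcal Y_k$, and sum over $k$:
\[
\big\|\max_\tau\|K(\tau)\|_\circ\big\|_{L^{4n}}\le C\sum_k\ell_k\sqrt{k+1}\le C\delta .
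\]

\emph{The cubic term.} Take $a,a'\in\{\pm1\}^n$ and $Y,Y',Y''$ in $\mathcal Y_k,\mathcal Y_{k'},\mathcal Y_{k''}$ respectively. Let
\[
F=\sum_{i\ne j}a_ia_j'Y_{ij}Y_{ij}'Y_{ij}'' .
\]
Then $\E F=0$. By the Cauchy--Schwarz inequality, $|\nabla F|$ is at most $\ell_k\|Y'\|_\circ\|Y''\|_\circ$ plus two symmetric terms. Equations \eqref{e:AS} and \eqref{e:Y} give
\[
\|F\|_{L^r}\le C\ell_k\ell_{k'}\ell_{k''}(r/n)^{3/2},\qquad r\ge n .
\]
There are $2^r$ choices of $F$ for $r=n(k+k'+k''+2)$. Maximize over them and sum over $k,k',k''$. By multilinearity, the first term of \eqref{e:Delta} has $L^n$ norm at most $C\delta^3$.

\emph{Conclusion.} Since $\delta\le L$, the two estimates give $\|\Delta\|_{L^n}\le C\delta^3$. By Markov's inequality, $\Delta\le eC\delta^3$ with probability at least $1-e^{-n}$.

Each $\|x_i\|^2=(OD_0O^T)_{ii}$ is $L$-Lipschitz and has mean at least $2$. Using \eqref{e:AS} with $r$ a small multiple of $n$, all $\|x_i\|\ge1$ with probability at least $1-Ce^{-cn}$. These events depend only on $X$, and Theorem \ref{t:error} applies on their intersection.

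For a Gaussian design, replace $X$ by $2X$ and $l_i(z)$ by $l_i(z/2)$, which changes neither $f$ nor its EP approximation. The standard bounds on Gaussian singular values give $\tr XX^T\ge2n$, $L\le C$ and $\delta\le C\sqrt{n/p}$, with probability at least $1-Ce^{-cn}$. Conditioning on the spectrum, the first part applies. \qed

\end{document}
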